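\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Sthm}{Theorem}
\renewcommand{\theSthm}{\Alph{Sthm}}
\newtheorem{Sexa}[Sthm]{Example}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ll}{\mathbf L}
\newcommand{\Kk}{\mathbf K}
\newcommand{\Pp}{\mathbf P}
\newcommand{\Qq}{\mathbf Q}
\newcommand{\mm}{\mathcal M}
\newcommand{\dd}{\mathcal D}
\newcommand{\ee}{\mathcal E}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Hs}{\dot H^{s,p}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[Hardy--Sobolev spaces for arbitrary potentials]{Hardy--Sobolev spaces related to Schr\"odinger operators with arbitrary non-negative potentials}
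\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ll=-\Delta+U$ on $\Rd$, where $U\geq0$ is only assumed to be locally integrable. We prove that
$$\|\Ll^{s/2}u\|_{H^p(\Ll)}\simeq\|(-\Delta)^{s/2}u\|_{H^p}+\|\rho^{-s}u\|_{L^p}$$
for $d(1/p-1)_+<s<\min(2,2/p)$, with constants independent of $U$. Here $\rho$ is a critical radius defined by local Rayleigh quotients. For $p>1$ the Hardy spaces are Lebesgue spaces, and the theorem also holds with Dirichlet conditions on any open set. For each individual operator and each $p>1$ we determine the range of $s\in(0,2)$ up to its endpoint, in terms of $\exp(-t\Ll)\mathbf 1$. As applications we describe the $L^p$-domain of $\Ll^{1/2}$ for $1<p<2$, and we construct explicit isomorphisms between the Hardy spaces of any two such operators whose quadratic forms are comparable.
\end{abstract}
\maketitle

\section{Background and statement of results}

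\subsection{Introduction}
Fix $d\geq1$, a non-empty open set $\Omega\subseteq\Rd$, and a potential $0\leq U\in L^1_{loc}(\Omega)$. Functions on $\Omega$ are extended by zero, and $\|\cdot\|_p$ is the quasi-norm of $L^p(\Rd)$. The Schr\"odinger operator $\Ll=\Ll^U=-\Delta+U$ is the self-adjoint operator of the form
$$\Qq^U(f,g)=\int\nabla f\cdot\overline{\nabla g}+\int_\Omega Uf\overline g,\qquad \Dom(\Qq^U)=\{f\in W^{1,2}_0(\Omega):\sqrt Uf\in L^2\}.$$
It is non-negative and injective. A function of $\Ll$ acts on a function on $\Rd$ through its restriction to $\Omega$. Put $\Kk_t=\exp(-t\Ll)$, and let $\Pp_t$ be the heat semigroup of $\Rd$. Their kernels are symmetric and
\begin{equation}\label{gauss}
0\leq K_t(x,y)\leq P_t(x-y)=(4\pi t)^{-d/2}\exp\left(-|x-y|^2/4t\right).
\end{equation}

For $0<p<\infty$ the Hardy space $H^p(\Ll)$ is the completion of the set of $f\in L^2(\Omega)$ for which
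$$\|f\|_{H^p(\Ll)}=\Big\|\sup_{t>0}|\Kk_tf|\Big\|_p$$
is finite. For $p>1$ this is $L^p(\Omega)$. \emph{Whenever $p\leq1$ we assume that $\Omega=\Rd$}; this is needed only to quote \eqref{LP} below. For $0<s<2$ and $u\in L^2(\Omega)$ we define the Hardy--Sobolev quasi-norm
$$\|u\|_{\Hs(\Ll)}=\Big\|\sup_{t>0}|\Ll^{s/2}\Kk_tu|\Big\|_p\in[0,\infty].$$
This is the precise meaning of $\|\Ll^{s/2}u\|_{H^p(\Ll)}$. If $p>1$ and $u\in L^2\cap L^p$, it is finite exactly when $u$ is in the $L^p$-domain of $\Ll^{s/2}$, and it is then comparable to $\|\Ll^{s/2}u\|_p$. For the Laplacian on $\Rd$ we simply write $H^p$ and $\Hs$.

The operator $\Ll^{s/2}$ identifies $H^p(\Ll)$ with the completion of the set of $u\in L^2\cap L^p$ of finite Hardy--Sobolev quasi-norm (Proposition \ref{discrete}). Our aim is to describe this quasi-norm geometrically, without reference to $\Ll$ or its semigroup, for all $U$ and $\Omega$. We first recall the two groups of results that lead to this problem.

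\subsection{The space $H^1(\Ll^{V+W})$}\label{ssH}
Atomic decompositions of $H^1(\Ll)$ for general potentials were obtained by Hofmann et al.\ \cite{HLMMY}, with atoms defined through $\Ll$. Dziuba\'nski and Zienkiewicz found geometric descriptions in two opposite situations. For potentials $W$ adapted to a suitable family of cubes, $H^1(\Ll^W)$ is a local Hardy space \cite{DZ1}. For $d\geq3$ and potentials $V$ such that
\begin{equation}\tag{S}\label{S}
\sup_{x\in\Rd}\int_\Rd|x-y|^{2-d}V(y)\,dy<\infty,
\end{equation}
the atoms are orthogonal to $\w=\lim_{t\to\infty}\exp(-t\Ll^V)\mathbf 1$, see \cite{DZ2}. In this case $(-\Delta)^{1/2}(\Ll^V)^{-1/2}$ is an isomorphism of $H^1(\Ll^V)$ onto $H^1$, see \cite{DZ3}.

Our starting point is the paper of Preisner \cite{Pr}. He showed that for $V+W$ the localization given by $W$ combines with the cancellation given by $V$. He also constructed $V$ satisfying \eqref{S} for which $H^1(\Ll^{V+1})\neq H^1(\Ll^1)$. Thus $H^1(\Ll)$ is sensitive to fine properties of the potential. We shall see that this sensitivity disappears once the smoothness is positive.

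\subsection{The Sobolev norms of $\Ll$}
One of the inequalities we need is known in great generality. On $\Rd$, the bound $\|\nabla u\|_{H^p}\leq C\|\Ll^{1/2}u\|_{H^p(\Ll)}$ holds for all $U\geq0$ and $d/(d+1)<p\leq2$, see \cite{AB,HLMMY,JY} and the references there. Fractional versions for $p>1$ follow by interpolation, as in \cite{AB}. For $p=2$ and $s<1$, the quantity $\|\Ll^{s/2}u\|_2^2$ is a Dirichlet form with an explicit killing term, cf.\ \cite{SV}.

For $p\neq2$, the two-sided descriptions known to us require structure. Following Shen \cite{Sh}, Auscher and Ben Ali \cite{AB} proved that
\begin{equation}\label{ABA}
\|\Ll^{1/2}u\|_p\simeq\|\nabla u\|_p+\|U^{1/2}u\|_p\qquad(1<p<2)
\end{equation}
when $U$ is an $A_\infty$ weight. See \cite{DM} for Hardy space estimates with reverse H\"older potentials. Sobolev norms have been compared for Lipschitz domains \cite{JK}, exteriors of convex bodies \cite{KVZ}, inverse-square potentials \cite{KMVZZ}, and Hardy potentials in a half-space \cite{FM,BM}. See also \cite{CYZ} for domains satisfying thickness and extension conditions.

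On arbitrary open sets, Chen, Xiao, Yang, Yuan, and Zhang \cite{CXYYZ} recently used absorption times of Brownian motion to prove a Hardy inequality with Maz'ya's capacitary distance. Extensions are given in \cite{CFXYYZ,Ha}. Their weights are close in spirit to ours. Those results are lower bounds for classical energies, whereas we look for two-sided bounds for $\Ll^{s/2}$.

\subsection{Main results}
Let $Q(x,r)$ be the open cube with center $x$ and side $2r$. We write $\ell_Q$ for the side of a cube $Q$ and $\av f_Q$ for the mean of $f$ on $Q$. Set
$$\mu(Q)=\inf\Big\{\int_{Q\cap\Omega}\left(|\nabla v|^2+U|v|^2\right)\ :\ v\in\Dom(\Qq^U),\ \int_Q|v|^2=1\Big\}.$$
For $\e>0$ define the \emph{critical radius}
$$\rho_\e(x)=\inf\{r>0\ :\ r^2\mu(Q(x,r))\geq\e\}\in[0,\infty].$$
Here $\inf\emptyset=\infty$, and below $0\cdot\infty=0$. The function $\rho_\e$ is Borel, because $\mu(Q(x,r))$ is upper semicontinuous in $(x,r)$. Radii of this kind go back to Maz'ya and Otelbaev, cf.\ \cite{Ma}. Replacing $\mu(Q)$ by $\av U_Q$ would give the radius of \cite{Sh}, up to normalization.

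We also use the probabilities of survival and of killing,
\begin{equation}\label{FK}
\w_t(x)=\Kk_t\mathbf 1(x)=\mathbb E_x\Big[e^{-\int_0^tU(B_\tau)\,d\tau};\ B_{[0,t]}\subseteq\Omega\Big],\qquad k_t=1-\w_t,
\end{equation}
where $B$ is the Brownian motion generated by $\Delta$. Put
$$w_s(x)=\int_0^\infty k_t(x)\,\frac{dt}{t^{1+s/2}}.$$
Formally, $w_s$ is a multiple of $\Ll^{s/2}\mathbf 1$. For $p\geq1$ let $\sigma(p)$ be the supremum of those $\sigma\in[0,2]$ for which there is $C$ such that
\begin{equation}\tag{T}\label{T}
\Big\langle\sup_{0<t\leq\ell_Q^2}\left(k_{\delta t}\,\w_t\right)^p\Big\rangle_Q^{1/p}\leq C\delta^{\sigma/2}\qquad(Q\text{ a cube},\ 0<\delta\leq1).
\end{equation}
For $p<1$ put $\sigma(p)=2$. Condition \eqref{T} says that two independent paths started at the same point rarely have very different lifetimes.

\begin{Sthm}\label{thmA}
Let $0<p<\infty$ and $d(1/p-1)_+<s<\sigma(p)$. There is $\e_0\in(0,1]$ such that, for each $0<\e\leq\e_0$ and all $u\in L^2(\Omega)\cap L^p(\Omega)$,
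\begin{equation}\label{main}
\|u\|_{\Hs(\Ll)}\simeq\|u\|_{\Hs}+\|\rho_\e^{-s}u\|_p\simeq\|u\|_{\Hs}+\|w_su\|_p.
\end{equation}
Moreover, $\sigma(p)\geq\min(2,2/p)$. Hence \eqref{main} holds for every $\Omega$ and $U$ if
\begin{equation}\tag{R}\label{R}
d(1/p-1)_+<s<\min(2,2/p).
\end{equation}
In the range \eqref{R}, $\e_0$ depends only on $d,s,p$, and the constants in \eqref{main} depend only on $d,s,p,\e$.
\end{Sthm}

For $p>1$ the exponent $\sigma(p)$ is the right one for each individual operator.

\begin{Sthm}\label{thmB}
Let $1<p<\infty$ and $0<s<2$. If $\|u\|_{\Hs}\leq C\|u\|_{\Hs(\Ll)}$ for all $u\in L^2(\Omega)\cap L^p(\Omega)$, then $s\leq\sigma(p)$.
\end{Sthm}

We do not decide the endpoint $s=\sigma(p)$. As an illustration, take $U=a|x|^{-2}$ on $\Rd$, with $a>0$ and $d\geq3$, and let $\beta>0$ solve $\beta(\beta+d-2)=a$. The standard estimates $\w_t\simeq\min(1,|x|/\sqrt t)^\beta$ and $k_t\simeq\min(1,t/|x|^2)$ give $\sigma(p)=\min(2,\beta+d/p)$. This agrees with the range obtained in \cite{KMVZZ} for the inequality in Theorem \ref{thmB}.

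The next theorem compares different potentials. Part a) is a counterpart, for arbitrary $V$ and $W$, of the superposition found in \cite{Pr}. Part b) is a Heinz inequality in $L^p$ and $H^p$.

\begin{Sthm}\label{thmC}
Let $0\leq V,W\in L^1_{loc}(\Omega)$, assume \eqref{R}, and let $u\in L^2(\Omega)\cap L^p(\Omega)$.
\begin{enumerate}[a)]
\item $\|u\|_{\Hs(\Ll^{V+W})}\simeq\|u\|_{\Hs(\Ll^V)}+\|u\|_{\Hs(\Ll^W)}$.
\item If $\Dom(\Qq^W)\subseteq\Dom(\Qq^V)$ and $\Qq^V\leq A\Qq^W$ on $\Dom(\Qq^W)$, then
$$\|u\|_{\Hs(\Ll^V)}\leq C(d,s,p,A)\,\|u\|_{\Hs(\Ll^W)}.$$
\item If $\Qq^V$ and $\Qq^W$ have the same domain and are comparable on it, then $(\Ll^W)^{s/2}(\Ll^V)^{-s/2}$ extends to an isomorphism of $H^p(\Ll^V)$ onto $H^p(\Ll^W)$.
\end{enumerate}
\end{Sthm}

By Schur's test, \eqref{S} implies $\int V|v|^2\leq C\int|\nabla v|^2$. Hence, for $V$ satisfying \eqref{S}, every $W\geq0$, and every $0<s<2$, the operator $(\Ll^W)^{s/2}(\Ll^{V+W})^{-s/2}$ is an isomorphism of $H^1(\Ll^{V+W})$ onto $H^1(\Ll^W)$. The case $W=0$, $s=1$ is the theorem of \cite{DZ3}. Preisner's example shows that the statement is false for $s=0$.

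We record separately the case of the square root. In a) and c) we write $\rho=\rho_\e$, with $\e\leq\e_0(d,p)$.

\begin{Cor}\label{cor}
\begin{enumerate}[a)]
\item For $d/(d+1)<p<2$ and $u\in L^2(\Omega)\cap L^p(\Omega)$,
$$\|\Ll^{1/2}u\|_{H^p(\Ll)}\simeq\|\nabla u\|_{H^p}+\|u/\rho\|_p,$$
with constants independent of $\Omega$ and $U$.
\item Let $1<p<\infty$. The Riesz inequality $\|\nabla u\|_p\leq C\|\Ll^{1/2}u\|_p$ holds if $\sigma(p)>1$ and fails if $\sigma(p)<1$. There is at most one $p$ with $\sigma(p)=1$.
\item On $\Rd$, one has $\|\Ll^{1/2}u\|_{H^1(\Ll)}\simeq\|\nabla u\|_{H^1}$ for $u\in L^1\cap L^2$ if and only if $\int_Q\rho^{-1}\leq C\ell_Q^{d-1}$ for all cubes $Q$.
\end{enumerate}
\end{Cor}

\begin{Sexa}\label{exD}
\begin{enumerate}[a)]
\item For $d\geq2$ there is a smooth bounded potential on $\Rd$ with $\sigma(p)=2/p$ for all $p\geq1$. Thus $2/p$ cannot be increased in \eqref{R}.
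\item For $U\equiv1$, \eqref{main} fails if $0<s<2$ and $s\leq d(1/p-1)$.
\item For $1<p<2$, \eqref{ABA} does not hold with constants independent of $U$. Thus $1/\rho$ cannot be replaced by $U^{1/2}$ in Corollary \ref{cor}a.
\end{enumerate}
\end{Sexa}

From \cite{KVZ,KMVZZ} we borrow the plan of combining a Hardy inequality for $\Ll$ with an estimate for the difference of two square functions. Those papers rely on sharp heat kernel bounds, which are not available here. Our substitute is Lemma \ref{lifetime}, which shows that \eqref{T} always holds with $\sigma=2/p$ when $p>1$.

Section \ref{sec2} expresses the quasi-norms through sequences indexed by dyadic cubes. Section \ref{sec3} contains the estimates for $\w_t$, the Hardy inequality, and the properties of $\rho_\e$. Theorems \ref{thmA}, \ref{thmB}, and \ref{thmC} are proved in Sections \ref{sec4}, \ref{sec5}, and \ref{sec6}, and Example \ref{exD} is treated in Section \ref{sec7}.

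\section{Discrete Hardy--Sobolev norms}\label{sec2}

From now on $d(1/p-1)_+<s<2$, except in Example \ref{exD}b. Fix $0<\nu<\min(1,p)$ such that $d(1/\nu-1)<s$, and fix $N>d/\nu$. Let $\mm$ be the Hardy--Littlewood maximal operator and $\mm_qf=(\mm|f|^q)^{1/q}$. By the Fefferman--Stein inequality, $\mm_\nu$ is bounded on $L^p(\ell^2)$.

\subsection{Sequences}
Let $\dd_j$ be the family of dyadic cubes of side $2^j$, and let $x_Q$ be the center of $Q$. Sums over cubes always run over dyadic cubes. For a sequence $\la=(\la_Q)$ of non-negative numbers put
$$[\la]=\Big\|\Big(\sum_Q(\ell_Q^{-s}\la_Q)^2\chi_Q\Big)^{1/2}\Big\|_p.$$
We write $[\la]_J$ when the sum is restricted to $\ell_Q\geq2^J$. Define
$$\la^*_Q=\sum_{\ell_{Q'}=\ell_Q}\Big(1+\frac{|x_Q-x_{Q'}|}{\ell_Q}\Big)^{-N}\la_{Q'},$$
$$\la^\uparrow_Q=\sum_{Q'\supseteq Q}\frac{\ell_Q^2}{\ell_{Q'}^2}\la_{Q'},\qquad\la^\downarrow_Q=\sum_{Q'\subseteq Q}\frac{|Q'|}{|Q|}\la_{Q'}.$$
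The next two lemmas are of a standard type, cf.\ \cite{FJ}.

\begin{Lem}\label{seq}
We have $[\la^*]+[\la^\uparrow]+[\la^\downarrow]\leq C[\la]$, and $[\la^*]_J\leq C[\la]_J$ uniformly in $J$.
\end{Lem}

\begin{proof}
Let $f_j=\sum_{Q\in\dd_j}\la_Q\chi_Q$ and $Q\in\dd_j$. Splitting the sum into annuli and using $\ell^\nu\subseteq\ell^1$ and $N>d/\nu$, we get $\la_Q^*\leq C\inf_Q\mm_\nu f_j$. This gives both claims about $\la^*$. The bound for $\la^\uparrow$ is Young's inequality in the index $j$, since $s<2$. Finally, the cubes $Q'\in\dd_{j-n}$ contribute to $\ell_Q^{-s}\la^\downarrow_Q$ at most
$$2^{-js}2^{-nd}\Big(\sum_{Q'\subseteq Q,\ Q'\in\dd_{j-n}}\la_{Q'}^\nu\Big)^{1/\nu}\leq2^{-n(s-d(1/\nu-1))}\inf_Q\mm_\nu\big(2^{-(j-n)s}f_{j-n}\big).$$
The inequalities of Young and Fefferman--Stein finish the proof.
\end{proof}

\begin{Lem}\label{carleson}
Let $\max(1,p)<q<\infty$. Suppose that the functions $\gamma_Q\geq0$ vanish outside $Q$, and that $\Gamma_R=\sum_{Q\subseteq R}\gamma_Q$ satisfies $\av{\Gamma_R^q}_R^{1/q}\leq B$ for all dyadic $R$. Then
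$$\Big\|\sum_Q\ell_Q^{-s}\la_Q\gamma_Q\Big\|_p\leq CB[\la].$$
\end{Lem}

\begin{proof}
We may assume that $\la$ has finitely many non-zero terms. Let $\Lambda=\sup_Q\ell_Q^{-s}\la_Q\chi_Q$, so that $\|\Lambda\|_p\leq[\la]$. The maximal cubes with $\ell_Q^{-s}\la_Q>2^n$ form a partition $\mathcal R_n$ of $\{\Lambda>2^n\}$. The function to be estimated is at most
$$F=\sum_{n\in\ZZ}2^{n+1}\sum_{R\in\mathcal R_n}\Gamma_R.$$
If $p\leq1$, then $\|F\|_p^p\leq B^p\sum_n2^{(n+1)p}|\{\Lambda>2^n\}|\leq CB^p\|\Lambda\|_p^p$. If $p>1$ and $f\geq0$, then H\"older's inequality on each $R$ gives
$$\int Ff\leq B\sum_n2^{n+1}\int_{\{\Lambda>2^n\}}\mm_{q'}f\leq4B\int\Lambda\,\mm_{q'}f\leq CB\|\Lambda\|_p\|f\|_{p'},$$
because $q'<p'$.
\end{proof}

\subsection{The quasi-norm of $\Hs(\Ll)$}
We quote two known consequences of \eqref{gauss}. Their constants depend on $\Ll$ only through \eqref{gauss}, so they do not depend on $\Omega$ or $U$.

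First, there is $M=M(d,N)$ such that, for smooth $F$ supported in $[1/8,8]$, the kernel of $F(t\Ll)$ is bounded by $C\|F\|_{C^M}t^{-d/2}(1+|x-y|/\sqrt t)^{-N}$. See \cite[Section 2]{BBD}; for open sets this follows from the weighted estimates in \cite[Section 4]{DOS}. Consequently,
\begin{equation}\label{mult}
\sup_Q|F(\ell_Q^2\Ll)f|\leq C\|F\|_{C^M}\,\la_Q^*,\qquad\text{where }\la_{Q'}=\av{|f|}_{Q'}.
\end{equation}
Suprema over cubes are essential suprema.

Second, fix a smooth $\varphi\geq0$ supported in $[1/4,4]$ with $\sum_{j\in\ZZ}\varphi(4^jz)=1$ for $z>0$. Put $g_Q(f)=\sup_Q|\varphi(\ell_Q^2\Ll)f|$. Then
\begin{equation}\label{LP}
\|f\|_{H^p(\Ll)}\simeq\Big\|\Big(\sum_Qg_Q(f)^2\chi_Q\Big)^{1/2}\Big\|_p\qquad(f\in L^2(\Omega)).
\end{equation}
For $p>1$ this is the Littlewood--Paley inequality given by the multiplier theorem of \cite{DOS}; the suprema are inserted by \eqref{mult} and the Fefferman--Stein inequality. For $p\leq1$ it combines the maximal characterization of $H^p(\Ll)$ in \cite{SY} with the identification of $H^p(\Ll)$ as a Triebel--Lizorkin space and the description of that space by Peetre maximal functions, see \cite[Sections 3 and 5]{BBD}.

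To $u\in L^2(\Omega)$ we attach the sequences
$$a_Q=\big\langle|u-\Pp_{\ell_Q^2}u|\big\rangle_Q,\qquad b_Q=\big\langle|u-\Kk_{\ell_Q^2}u|\big\rangle_Q,\qquad m_Q=\av{|u|}_Q.$$

\begin{Prop}\label{discrete}
\begin{enumerate}[a)]
\item For $u\in L^2(\Omega)$ we have $\|u\|_{\Hs(\Ll)}\simeq[b]$ and $\|u\|_{\Hs}\simeq[a]$.
\item The operator $\Ll^{s/2}$ maps $\{u\in L^2(\Omega)\cap L^p(\Omega):\|u\|_{\Hs(\Ll)}<\infty\}$ isometrically onto a dense subspace of $H^p(\Ll)$.
\end{enumerate}
\end{Prop}

\begin{proof}
By \eqref{mult}, for every $F$ smooth on $(0,\infty)$,
\begin{equation}\label{mult2}
\sup_Q|(F\varphi)(\ell_Q^2\Ll)f|\leq C\|F\|_{C^M([1/8,8])}\,g_Q^*(f).
\end{equation}
Put $f_\tau=\Ll^{s/2}\Kk_\tau u$. By monotone convergence, $\|f_\tau\|_{H^p(\Ll)}$ increases to $\|u\|_{\Hs(\Ll)}$ as $\tau\to0$. By \eqref{mult2}, we have $g_Q(f_\tau)\leq C\ell_Q^{-s}g_Q^*(u)$ for all $Q$, and $\ell_Q^{-s}g_Q(u)\leq Cg_Q^*(f_\tau)$ when $\ell_Q^2\geq\tau$. Hence \eqref{LP} and Lemma \ref{seq} give $\|u\|_{\Hs(\Ll)}\simeq[g(u)]$.

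Applying \eqref{mult} with $F(z)=\varphi(z)/(1-e^{-z})$, we get $g(u)\leq Cb^*$. Conversely,
$$u-\Kk_tu=\sum_{i\in\ZZ}(I-\Kk_t)\varphi(4^i\Ll)u$$
in $L^2$. By \eqref{mult2}, the $i$-th term is at most $C\min(1,4^{-i}t)g^*_{Q'}(u)$ on $Q'\in\dd_i$. Thus $b\leq C(g^*(u))^\uparrow+C(g^*(u))^\downarrow$, and $[b]\simeq[g(u)]$ by Lemma \ref{seq}. The statement about $a$ is the case $\Ll=-\Delta$. This proves a).

For b), note that \eqref{mult2} gives
$$g_Q(f_\tau-f_{\tau'})\leq C\min\big(1,(\tau+\tau')\ell_Q^{-2}\big)\ell_Q^{-s}g_Q^*(u).$$
By dominated convergence, $f_\tau$ converges in $H^p(\Ll)$ as $\tau\to0$. The limit is what we mean by $\Ll^{s/2}u$, and its quasi-norm is $\|u\|_{\Hs(\Ll)}$.

Now let $f\in L^2(\Omega)$ with $\|f\|_{H^p(\Ll)}<\infty$, and put $f^{(n)}=\sum_{|i|\leq n}\varphi(4^i\Ll)f$. Then $g_Q(f-f^{(n)})\leq Cg_Q^*(f)$, and the left side vanishes if $Q\in\dd_j$ with $|j|<n$. Hence $f^{(n)}\to f$ in $H^p(\Ll)$. By \eqref{mult2}, the function $u=\Ll^{-s/2}f^{(n)}$ belongs to $L^2\cap L^p$, and $\Ll^{s/2}u=f^{(n)}$.
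\end{proof}

We shall use several times the identity
\begin{equation}\label{tele}
\Kk_t-\Kk_{4t}=(\Kk_t+\Kk_{2t}+\Kk_{3t})(I-\Kk_t)
\end{equation}
and its analogue for $\Pp_t$. Differentiating the latter twice and summing over $t=4^n\ell_Q^2$, $n\geq0$, we obtain
\begin{equation}\label{hess}
\ell_Q^2\sup_Q|\nabla^2\Pp_{\ell_Q^2}u|\leq C(a^*)^\uparrow_Q.
\end{equation}

\begin{Lem}\label{small}
For $u\in L^2(\Omega)$ and every dyadic $Q$ we have $m_Q\leq C\av{|u|^\nu}_Q^{1/\nu}+C(a^*)^\uparrow_Q$.
\end{Lem}

\begin{proof}
Let $\pi$ be the first order Taylor polynomial of $\Pp_{\ell_Q^2}u$ at $x_Q$. By \eqref{hess}, $\av{|u-\pi|}_Q\leq C(a^*)^\uparrow_Q$. Affine functions form a finite-dimensional space, so
$$\av{|\pi|}_Q\leq C\av{|\pi|^\nu}_Q^{1/\nu}\leq C\av{|u|^\nu}_Q^{1/\nu}+C\av{|u-\pi|}_Q.\qedhere$$
\end{proof}

\section{Auxiliary estimates}\label{sec3}

\subsection{Survival probabilities}
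By \eqref{FK}, $k_t$ is non-decreasing in $t$, and $\w_t=0$ outside $\Omega$. Strong continuity of the semigroup gives $k_t\to0$ a.e.\ on $\Omega$ as $t\to0$. The Markov property gives $\w_{t+\tau}\leq\Pp_\tau\w_t$, that is,
\begin{equation}\label{super}
\Pp_\tau k_t\leq k_{t+\tau}.
\end{equation}
For a dyadic cube $Q$ put
$$\kappa_Q=\sup_Q\Pp_{\ell_Q^2}k_{\ell_Q^2}\in[0,1].$$
If $t=\ell_Q^2$ and $x,x'\in Q$, then $P_t(x-y)\leq CP_{3t}(x'-y)$ for all $y$. By \eqref{super}, there is $c_0=c_0(d)\in(0,1)$ such that
\begin{equation}\label{harnack}
k_{4\ell_Q^2}\geq2c_0\kappa_Q\qquad\text{on }Q.
\end{equation}

The following lemma is the source of the range \eqref{R}. We state it for two potentials, as needed in Theorem \ref{thmC}. The function $k^V_t$ corresponds to $\Ll^V$, while $\w_t$ and $k_t$ still correspond to $\Ll=\Ll^U$. The choice $V=U$, $A=1$ is allowed.

\begin{Lem}\label{lifetime}
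Assume that $\Dom(\Qq^U)\subseteq\Dom(\Qq^V)$ and $\Qq^V\leq A\Qq^U$ on $\Dom(\Qq^U)$, where $A\geq1$. Then, for $1<q<\infty$, every cube $R$, and $0<\delta\leq1$,
$$\Big\langle\sup_{0<t\leq\ell_R^2}k^V_{\delta t}\,\w_t^q\Big\rangle_R\leq C(d,q)A\delta.$$
\end{Lem}

\begin{proof}
For real $v\in L^2(\Omega)$ and $\tau>0$ let
$$\ee_\tau(v)=\int v\,(v-\Kk_\tau v)=\frac12\iint K_\tau(x,y)(v(x)-v(y))^2\,dx\,dy+\int k_\tau v^2,$$
and define $\ee_\tau^V$ in the same way. Since $1-e^{-z}\simeq z/(1+z)$, the spectral theorem gives
$$\ee_\tau(v)\simeq\inf\big\{\|v-f\|_2^2+\tau\Qq^U(f,f)\ :\ f\in\Dom(\Qq^U)\big\},$$
and likewise for $V$. Therefore
\begin{equation}\label{l1}
\int k_\tau^Vv^2\leq\ee_\tau^V(v)\leq CA\,\ee_\tau(v).
\end{equation}

Let $r=\ell_R$. Take $\phi\in C_c^\infty(2R)$ with $\chi_R\leq\phi\leq1$ and $|\nabla^i\phi|\leq Cr^{-i}$ for $i=1,2$. Put $G=\w_t^{q/2}$ and $v=\phi G$. Since $G\leq1$,
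\begin{equation}\label{l2}
\ee_\tau(v)\leq\int\phi^2\Gamma+\iint P_\tau(x-y)(\phi(x)-\phi(y))^2\,dx\,dy\leq\int\phi^2\Gamma+C\tau r^{d-2},
\end{equation}
where
$$\Gamma(x)=\int K_\tau(x,y)(G(x)-G(y))^2\,dy+k_\tau(x)G(x)^2.$$
As in the proof of the Stroock--Varopoulos inequality, we use the elementary bound
$$(X^{q/2}-Z^{q/2})^2\leq C_q\left(Z^q-X^q-qX^{q-1}(Z-X)\right)\qquad(X,Z\geq0).$$
It is obvious for $X=0$. For $X=1$, the expression in the last bracket is positive when $Z\neq1$, is comparable to $(Z-1)^2$ near $1$, and is comparable to $Z^q$ near infinity. The general case follows by homogeneity.

Take $X=\w_t(x)$. Integrate the bound with $Z=\w_t(y)$ against $K_\tau(x,y)\,dy$, and add the bound with $Z=0$ multiplied by $k_\tau(x)$. The total mass is one, so
$$\Gamma\leq C_q\left(\Kk_\tau(\w_t^q)-\w_t^q+q(\w_t-\w_{t+\tau})\right).$$
By \eqref{gauss},
$$\int\phi^2\left(\Kk_\tau(\w_t^q)-\w_t^q\right)\leq\int\w_t^q\left(\Pp_\tau\phi^2-\phi^2\right)\leq\tau\|\Delta\phi^2\|_1\leq C\tau r^{d-2}.$$
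Together with \eqref{l1} and \eqref{l2}, this yields
$$\int_Rk_\tau^V\w_t^q\leq CA\Big(\tau r^{d-2}+\int_{2R}(\w_t-\w_{t+\tau})\Big).$$
Put $\tau=2\delta t$ and integrate against $dt/t$ over $(0,r^2)$. Since $\w_t$ is non-increasing with values in $[0,1]$, we have
$$\int_0^\infty(\w_t-\w_{(1+2\delta)t})\,\frac{dt}t\leq\log(1+2\delta).$$
Hence
$$\int_R\int_0^{r^2}k^V_{2\delta t}\,\w_t^q\,\frac{dt}t\,dx\leq CA\delta|R|.$$
It remains to note that $k^V_{\delta T}\w_T^q\leq k^V_{2\delta t}\w_t^q$ for $T/2\leq t\leq T$.
\end{proof}

\subsection{The Hardy inequality}
Let $p_1=\max(1,p)$. In this subsection $(h_t)_{t>0}$ is a family of measurable functions, non-decreasing in $t$, with $k_t\leq h_t\leq1$. The main case is $h_t=k_t$. We assume that, for some $\sigma>s$,
\begin{equation}\label{Th}
\Big\langle\sup_{0<t\leq\ell_R^2}(h_{\delta t}\,\w_t)^{p_1}\Big\rangle_R^{1/p_1}\leq C\delta^{\sigma/2}\qquad(R\text{ a cube},\ 0<\delta\leq1).
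\end{equation}
Fix $\theta\in(0,1)$ with $\theta\sigma>s$, and put $q=p_1/\theta$. For $n\in\ZZ$ define
$$\gamma_Q^n=\big(h_{4^{-n-1}\ell_Q^2}\ \w_{\ell_Q^2/4}\big)^\theta\chi_Q,\qquad B_n=(1+|n|)2^{-\theta\sigma n_+}.$$
Note that $2^{ns}B_n$ decays exponentially as $|n|\to\infty$.

\begin{Lem}\label{packing}
For every dyadic cube $R$ and $n\in\ZZ$ we have $\big\|\sum_{Q\subseteq R}\gamma_Q^n\big\|_q\leq CB_n|R|^{1/q}$.
\end{Lem}

\begin{proof}
Let $R\in\dd_{i_0}$ and put
$$S_n=\sum_{i\leq i_0}(h_{4^{i-n}}\w_{4^i})^\theta,\qquad y_n=\sup_{i\leq i_0}(h_{4^{i-n}}\w_{4^i})^\theta.$$
The sum in the lemma is at most $S_n\chi_R$. By \eqref{Th} and $y_n\leq1$, we have $\av{y_n^q}_R^{1/q}\leq C2^{-\theta\sigma n_+}$. Thus it suffices to prove that, almost everywhere,
\begin{equation}\label{median}
S_n\leq n_+y_n+4\sum_{l\geq n}y_l.
\end{equation}
Outside $\Omega$ we have $S_n=0$. For a.e.\ $x\in\Omega$ there is a largest $i_*\leq i_0$ with $\w_{4^{i_*}}(x)\geq1/2$. We estimate the $i$-th term of $S_n(x)$.
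\begin{itemize}
\item If $i\leq i_*$, it is at most $(2h_{4^{i-n}}\w_{4^{i_*}})^\theta\leq2y_{n+i_*-i}$.
\item If $i_*<i\leq i_*+n_+$, it is at most $y_n$.
\item If $i_*+n_+<i\leq i_0$, then $h_{4^{i_*+1}}\geq k_{4^{i_*+1}}>1/2$. So the term is at most $(2h_{4^{i_*+1}}\w_{4^i})^\theta\leq2y_{i-i_*-1}$, and $i-i_*-1\geq n$.
\end{itemize}
Adding these bounds gives \eqref{median}.
\end{proof}

\begin{Prop}\label{hardy}
Assume \eqref{Th} and let $u\in L^2(\Omega)$.
\begin{enumerate}[a)]
\item The weight $w=\int_0^\infty h_t\,t^{-1-s/2}\,dt$ satisfies $\|wu\|_p\leq C[b]$.
\item The sequence $\xi_Q=\kappa_Q^\theta m_Q$ satisfies $[\xi]_J\leq C[b]_J$, uniformly in $J\in\ZZ$.
\end{enumerate}
\end{Prop}

\begin{proof}
The semigroup property and \eqref{gauss} give $K_t(x,y)\leq Ct^{-d/2}\w_{t/4}(x)$. Taking a geometric mean of this bound and \eqref{gauss}, and then using \eqref{tele}, we get
\begin{equation}\label{block}
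|\Kk_{\ell_Q^2}u-\Kk_{4\ell_Q^2}u|\leq C\,\w_{\ell_Q^2/4}^\theta\,b_Q^*\qquad\text{a.e.\ on }Q.
\end{equation}
This estimate does not use \eqref{Th}.

a) In $L^2$ we have $\Kk_tu\to u$ as $t\to0$ and $\Kk_tu\to0$ as $t\to\infty$. So \eqref{block} gives $|u|\leq C\sum_Q\w^\theta_{\ell_Q^2/4}b_Q^*\chi_Q$ a.e. Since $h_t$ is non-decreasing and $h_t\leq h_t^\theta$, for each $Q$ we have
$$w\leq C\ell_Q^{-s}\sum_{n\in\ZZ}2^{ns}h^\theta_{4^{-n-1}\ell_Q^2}.$$
Therefore
$$w|u|\leq C\sum_{n\in\ZZ}2^{ns}\sum_Q\ell_Q^{-s}b_Q^*\gamma_Q^n.$$
By Lemmas \ref{packing}, \ref{carleson}, and \ref{seq}, the $n$-th term has $L^p$ quasi-norm at most $C2^{ns}B_n[b]$. Summing the $\min(1,p)$-th powers gives a).

b) By \eqref{block}, a.e.\ on $Q$,
$$|u|\leq|u-\Kk_{\ell_Q^2}u|+C\sum_{Q'\supseteq Q}\w^\theta_{\ell_{Q'}^2/4}\,b^*_{Q'}.$$
Write $\ell_{Q'}=2^{n+2}\ell_Q$ with $n\geq-2$, so that $4\ell_Q^2=4^{-n-1}\ell_{Q'}^2$. By \eqref{harnack}, we have $\kappa_Q^\theta\w^\theta_{\ell_{Q'}^2/4}\leq C\gamma^n_{Q'}$ on $Q$. Let $\tilde\gamma^n_{Q'}$ be the function obtained by averaging $\gamma^n_{Q'}$ over each dyadic cube of side $2^{-n-2}\ell_{Q'}$. Multiply the last display by $\kappa_Q^\theta$, average over $Q$, and sum. We obtain
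$$\sum_{\ell_Q\geq2^J}\ell_Q^{-s}(\xi_Q-b_Q)_+\chi_Q\leq C\sum_{n\geq-2}2^{ns}\sum_{\ell_{Q'}\geq2^J}\ell_{Q'}^{-s}b^*_{Q'}\tilde\gamma^n_{Q'}.$$
For $f\geq0$ we have $\int f\tilde\gamma^n_{Q'}\leq\int(\mm f)\gamma^n_{Q'}$. By duality and the boundedness of $\mm$ on $L^{q'}$, Lemma \ref{packing} also holds for $\tilde\gamma^n$. We conclude as in a).
\end{proof}

\subsection{The critical radius}
In this subsection $(f,g)=\int fg$, and all functions are real.

\begin{Lem}\label{rho1}
For $0<\e\leq1$ we have $\rho_\e^{-s}\leq C\e^{-1}w_s$.
\end{Lem}

\begin{proof}
It is enough to show that, for $Q=Q(x,r)$,
\begin{equation}\label{muw}
\min(1,r^2\mu(Q))\leq Cr^sw_s(x).
\end{equation}
Take $\phi\in C_c^\infty(2Q)$, equal to $1$ on $Q$, such that $f=\phi-r^2\Delta\phi$ satisfies $|f|\leq C\chi_{2Q}$. Let $v=(I+r^2\Ll)^{-1}f$ and
$$E=\|v-\phi\|_2^2+r^2\|\nabla(v-\phi)\|_2^2+r^2\int_\Omega Uv^2.$$
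We have $\|v\|_2^2+r^2\Qq^U(v,v)=(f,v)=(\phi,v)+r^2(\nabla\phi,\nabla v)$. Expanding the squares, we find
$$E=(f,\phi-v)=\int_0^\infty e^{-\tau}\big(f,(\Pp_{\tau r^2}-\Kk_{\tau r^2})f\big)\,d\tau\leq C\int_0^\infty e^{-\tau}\int_{2Q}k_{\tau r^2}(y)\,dy\,d\tau.$$
The inequality holds because $\Pp_t-\Kk_t$ has a non-negative kernel and maps $\mathbf 1$ to $k_t$. By \eqref{super} and the monotonicity of $k_t$,
$$\av{k_t}_{2Q}\leq C\Pp_{r^2}k_t(x)\leq Ck_{t+r^2}(x)\leq C(t+r^2)^{s/2}w_s(x).$$
Hence $E\leq C_1r^sw_s(x)|Q|$. If $C_1r^sw_s(x)>1/4$, then \eqref{muw} is clear. Otherwise $\int_Q|v-1|^2\leq|Q|/4$, so $\int_Qv^2\geq|Q|/4$. Since $\nabla\phi=0$ on $Q$, we get $r^2\mu(Q)\leq4E/|Q|$, and \eqref{muw} follows.
\end{proof}

\begin{Lem}\label{rho2}
For every $\eta>0$ there are $M_0\geq4$ and $\e_0\in(0,1]$, depending only on $d$ and $\eta$, with the following property. If $\kappa_Q>\eta$ and $\e\leq\e_0$, then $\rho_\e\leq M_0\ell_Q$ on $Q$.
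\end{Lem}

\begin{proof}
Let $t=\ell_Q^2$ and $r=M_0\ell_Q$. Suppose that $\rho_\e(x)>r$ for some $x\in Q$, and put $R=Q(x,r)$. Then $r^2\mu(R)<\e_0$. So there is $0\leq v\in\Dom(\Qq^U)$ with
$$\av{v^2}_R=1,\qquad\int_{R\cap\Omega}\left(|\nabla v|^2+Uv^2\right)\leq\e_0r^{-2}|R|.$$
Since $0\leq\av v_R\leq1$, the Poincar\'e inequality gives $\av{|v-1|^2}_R\leq2(1-\av v_R^2)\leq C\e_0$. Take $\phi\in C_c^\infty(R)$ with $\chi_{Q(x,r/2)}\leq\phi\leq1$ and $|\nabla^i\phi|\leq Cr^{-i}$ for $i=1,2$. Then $\psi=\phi v\in\Dom(\Qq^U)$ and
\begin{equation}\label{psi}
r^{-2}\|\psi-\phi\|_2^2+\|\nabla(\psi-\phi)\|_2^2+\int_\Omega U\psi^2\leq C\e_0r^{d-2}.
\end{equation}

Fix $z\in Q$ and put $f=P_t(z-\cdot)$, $f_\tau=\Kk_\tau f$. Then $f_\tau\geq0$, $\|f_\tau\|_1\leq1$, and
$$\|f\|_2^2+\|f_\tau\|_2^2+\tau\Qq^U(f_\tau,f_\tau)\leq C\ell_Q^{-d}.$$
We write $\nabla\psi=\nabla\phi+\nabla(\psi-\phi)$, integrate by parts in the term with $\nabla\phi$, and use \eqref{psi} for the rest. This gives
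$$|\Qq^U(f_\tau,\psi)|\leq Cr^{-2}+C\tau^{-1/2}\ell_Q^{-d/2}\e_0^{1/2}r^{d/2-1}.$$
Now $(f-f_t,\psi)=\int_0^t\Qq^U(f_\tau,\psi)\,d\tau$. Using \eqref{psi} once more to replace $\psi$ by $\phi$, we get
$$|(f-f_t,\phi)|\leq CM_0^{-2}+C\e_0^{1/2}M_0^{d/2}.$$
Moreover, $(f,\phi)=\Pp_t\phi(z)\geq1-t\|\Delta\phi\|_\infty\geq1-CM_0^{-2}$. Therefore
$$\Pp_tk_t(z)=1-\int f_t\leq1-(f_t,\phi)\leq CM_0^{-2}+C\e_0^{1/2}M_0^{d/2}.$$
Choosing first $M_0$ and then $\e_0$, we obtain $\kappa_Q\leq\eta$.
\end{proof}

\subsection{The difference of the semigroups}

\begin{Lem}\label{diff}
Let $u\in L^2(\Omega)$ and $0<\theta_1<1$. Then, for every dyadic $Q$,
$$|a_Q-b_Q|\leq C\min(a_Q^*,b_Q^*)+C(\kappa^{\theta_1}m)^*_Q.$$
\end{Lem}

\begin{proof}
Let $t=\ell_Q^2$ and $\mathbf D=\Pp_t-\Kk_t$. The kernel of $\mathbf D$ is symmetric, lies between $0$ and $P_t$, and $\mathbf D\mathbf 1=k_t$. Let $\mathbf T$ be either $\Pp_t$ or $\Kk_t$. Then $|u|\leq|u-\mathbf Tu|+\Pp_t|u|$, so
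$$|a_Q-b_Q|\leq\av{\mathbf D|u|}_Q\leq\av{\Pp_t|u-\mathbf Tu|}_Q+|Q|^{-1}\int|u|\,\Pp_t\mathbf D\chi_Q.$$
The first term is at most $Ca_Q^*$ or $Cb_Q^*$, according to the choice of $\mathbf T$. On a dyadic cube $Q'$ of the same size as $Q$ we have
$$\Pp_t\mathbf D\chi_Q\leq\min(\kappa_{Q'},\Pp_{2t}\chi_Q)\leq C\kappa_{Q'}^{\theta_1}\big(1+|x_Q-x_{Q'}|/\ell_Q\big)^{-N}.$$
This bounds the second term.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec4}

Apply Lemma \ref{lifetime} with $V=U$. Since $(k_{\delta t}\w_t)^q\leq k_{\delta t}\w_t^q$, condition \eqref{T} holds for $p>1$ with $\sigma=2/p$. By H\"older's inequality, it holds for $p=1$ with every $\sigma<2$. In both cases the constant is independent of $\Omega$ and $U$. Thus $\sigma(p)\geq\min(2,2/p)$.

It follows that for $s<\sigma(p)$ we can choose $\sigma>s$ such that \eqref{Th} holds with $h_t=k_t$. The constants below depend on $\Omega$ and $U$ only through \eqref{Th}, which gives the uniformity in the range \eqref{R}. Let $\theta$ and $\xi$ be as in Proposition \ref{hardy}, and fix $\theta_1\in(\theta,1)$. By Proposition \ref{discrete}a and Lemma \ref{rho1}, it is enough to prove that
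\begin{equation}\label{goal}
[a]+\|w_su\|_p\leq C[b]\qquad\text{and}\qquad[b]\leq C\big([a]+\|\rho_\e^{-s}u\|_p\big).
\end{equation}

\medskip
{\bf First inequality.} Proposition \ref{hardy}a gives $\|w_su\|_p\leq C[b]$. Since $\kappa^{\theta_1}m\leq\xi$, Lemma \ref{diff} gives $a\leq Cb^*+C\xi^*$. Hence $[a]\leq C[b]$, by Lemma \ref{seq} and Proposition \ref{hardy}b with $J\to-\infty$.

\medskip
{\bf Second inequality.} Let $\eta>0$, to be chosen below, and take $M_0$ and $\e_0$ from Lemma \ref{rho2}. Let $\e\leq\e_0$. We may assume that $\mathcal I=[a]+\|\rho_\e^{-s}u\|_p$ is finite.

We first check that $[b]_J<\infty$ for every $J$. Let $\la_Q=m_Q$ for $Q\in\dd_J$, and $\la_Q=0$ otherwise. For $\ell_Q\geq2^J$ we have $m_Q=\la^\downarrow_Q$ and, by \eqref{gauss}, $b_Q\leq Cm_Q^*$. Lemmas \ref{seq} and \ref{small} give
$$[b]_J\leq C[\la]\leq C2^{-Js}\|\mm_\nu u\|_p+C[a]<\infty.$$
This is the only place where we use $u\in L^p$.

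Next, let $\zeta_Q=m_Q$ if $\kappa_Q>\eta$, and $\zeta_Q=0$ otherwise. Put $u_j=2^{-js}u\,\chi_{\{\rho_\e\leq M_02^j\}}$. By Lemmas \ref{small} and \ref{rho2}, for $Q\in\dd_j$,
$$\ell_Q^{-s}\zeta_Q\leq C\inf_Q\mm_\nu u_j+C\ell_Q^{-s}(a^*)^\uparrow_Q.$$
Summing a geometric series, we get $(\sum_j|u_j|^2)^{1/2}\leq CM_0^s\rho_\e^{-s}|u|$. So the Fefferman--Stein inequality and Lemma \ref{seq} yield $[\zeta]\leq CM_0^s\mathcal I$.

Finally, $\kappa^{\theta_1}m\leq\eta^{\theta_1-\theta}\xi+\zeta$. By Lemmas \ref{diff} and \ref{seq} and Proposition \ref{hardy}b,
$$[b]_J\leq C[a]+C\eta^{\theta_1-\theta}[\xi]_J+C[\zeta]\leq CM_0^s\mathcal I+C_2\eta^{\theta_1-\theta}[b]_J,$$
where $C_2$ does not depend on $\eta$, $J$, or $u$. Choose $\eta$ so that $C_2\eta^{\theta_1-\theta}\leq1/2$; this fixes $M_0$ and $\e_0$. The last term is finite and can be absorbed. Letting $J\to-\infty$, we obtain \eqref{goal}. \qed

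\section{Proof of Theorem \ref{thmB}}\label{sec5}

For $0<\delta\leq1$ let $\Lambda_\delta=C_3\log^{1/2}(e/\delta)$. We take $C_3=C_3(d)\geq1$ so large that, for every cube $Q$,
\begin{equation}\label{tail}
\Pp_t\chi_{(\Lambda_\delta Q)^c}\leq c_0\delta\quad\text{on }Q\qquad(0<t\leq4\ell_Q^2),
\end{equation}
with $c_0$ as in \eqref{harnack}. Fix $\delta$ and a cube $R$ of side $r$. We test the assumed inequality on
$$u=(\Ll+r^{-2})^{-s/2}\chi_{\Lambda_\delta R}=c\int_0^\infty e^{-\tau/r^2}\,\Kk_\tau\chi_{\Lambda_\delta R}\ \tau^{s/2-1}\,d\tau.$$
This is a non-negative function in $L^2\cap L^p$. By \eqref{tail}, we have $\Kk_\tau\chi_{\Lambda_\delta R}\geq\w_t-\delta$ on $R$ for $\tau\leq t\leq r^2$. Hence, a.e.\ on $R$,
\begin{equation}\label{ulow}
u\geq ct^{s/2}(\w_t-\delta)_+\qquad(0<t\leq r^2).
\end{equation}

The operator $\mathbf J=(I+r^2\Ll)^{-1}$ is a contraction on $L^p(\Omega)$, and $\Ll^{s/2}u=(I-\mathbf J)^{s/2}\chi_{\Omega\cap\Lambda_\delta R}$. The binomial series gives $\|\Ll^{s/2}u\|_p\leq2|\Lambda_\delta R|^{1/p}$. Put
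$$G=\sup_Q\ell_Q^{-s}(a_Q^*+b_Q^*)\chi_Q.$$
By the assumption, Proposition \ref{discrete}a, and Lemma \ref{seq},
\begin{equation}\label{Gp}
\|G\|_p\leq C([a]+[b])\leq C\Lambda_\delta^{d/p}|R|^{1/p}.
\end{equation}

We now bound $k_tu$ in terms of $G$. Summing \eqref{block} and its analogue for $\Pp_t$ over the scales below $2^j$, we get
\begin{equation}\label{G1}
|u-\Kk_{4^j}u|+|u-\Pp_{4^j}u|\leq C2^{js}G\qquad\text{a.e.}
\end{equation}
Let $Q$ be dyadic and $t=\ell_Q^2$. Taylor's formula and \eqref{hess} give
$$\sup_Q\Pp_tu\leq C\av{\Pp_tu}_Q+C(a^*)^\uparrow_Q\leq Cm_Q+C\ell_Q^s\inf_QG.$$
Together with \eqref{G1}, this shows that
\begin{equation}\label{G2}
u\leq Cm_Q+C\ell_Q^sG\qquad\text{a.e.\ on }Q.
\end{equation}

Suppose that $\kappa_Q\geq\delta'$, where $0<\delta'\leq1$. By \eqref{harnack} and \eqref{tail}, on $Q$ we have
$$(\Pp_{4t}-\Kk_{4t})\chi_{\Lambda_{\delta'}Q}\geq k_{4t}-c_0\delta'\geq c_0\kappa_Q.$$
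Since $u\geq0$, the symmetry and positivity of $\Pp_{4t}-\Kk_{4t}$, together with \eqref{G1}, give
$$c_0\kappa_Q\int_Qu\leq\int_{\Lambda_{\delta'}Q}(\Pp_{4t}-\Kk_{4t})u\leq C\ell_Q^s\int_{\Lambda_{\delta'}Q}G.$$
Combining this with \eqref{G2}, we obtain
\begin{equation}\label{G3}
(\kappa_Q-\delta')u\leq C\Lambda_{\delta'}^d\,\ell_Q^s\,\mm G\qquad\text{a.e.\ on }Q.
\end{equation}
This inequality is trivial when $\kappa_Q<\delta'$, so it holds for all dyadic $Q$.

Apply \eqref{tele} to the function $\mathbf 1$. For $\tau=t/4$ we get
$$k_t-k_\tau=(\Kk_\tau+\Kk_{2\tau}+\Kk_{3\tau})k_\tau\leq C\Pp_tk_t\leq C\kappa_Q\qquad\text{a.e.\ on }Q.$$
Hence $k_{4^j}(x)\leq C\sum_{n\geq0}\kappa_{Q_n}$ for a.e.\ $x\in\Omega$, where $x\in Q_n\in\dd_{j-n}$. We use \eqref{G3} for $Q_n$ with $\delta'=2^{-n}\delta$ and sum over $n$. By the monotonicity of $k_\tau$, we conclude that, almost everywhere,
$$(k_\tau-C\delta)_+\,u\leq C\Lambda_\delta^d\,\tau^{s/2}\,\mm G\qquad(\tau>0).$$

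Take $\tau=\delta t$ with $t\leq r^2$, and use \eqref{ulow}. Almost everywhere on $R$,
$$k_{\delta t}\w_t\leq(C+1)\delta+(k_{\delta t}-C\delta)_+(\w_t-\delta)_+\leq C'\delta+C'\Lambda_\delta^d\,\delta^{s/2}\,\mm G.$$
By \eqref{Gp} and the maximal theorem, the left side of \eqref{T} for the cube $R$ is at most $C\Lambda_\delta^{d+d/p}\delta^{s/2}$. Thus \eqref{T} holds for every $\sigma<s$, and $\sigma(p)\geq s$. \qed

\section{Proofs of Theorem \ref{thmC} and Corollary \ref{cor}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thmC}]
We indicate the potential by a superscript.

a) For $X,Z\in[0,1]$ we have $\max(1-X,1-Z)\leq1-XZ\leq(1-X)+(1-Z)$. By \eqref{FK},
$$\max(k_t^V,k_t^W)\leq k_t^{V+W}\leq k_t^V+k_t^W.$$
So $w_s^{V+W}\simeq w_s^V+w_s^W$, and Theorem \ref{thmA} applies.

b) We may assume that $A\geq1$. Take $U=W$ and $h_t=\max(k_t^V,k_t^W)$. Apply Lemma \ref{lifetime} once with the potential $V$ and once with $W$ in place of $V$. As at the beginning of Section \ref{sec4}, this gives \eqref{Th} for every $\sigma<2/p_1$. By Propositions \ref{hardy}a and \ref{discrete}a,
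$$\|w_s^Vu\|_p\leq C\|u\|_{\Hs(\Ll^W)}.$$
Theorem \ref{thmA} for $W$ bounds $\|u\|_{\Hs}$ by the same quantity. Theorem \ref{thmA} for $V$ now gives b).

c) By b), the two Hardy--Sobolev quasi-norms are finite on the same subspace of $L^2\cap L^p$ and are equivalent there. By Proposition \ref{discrete}b, the map $(\Ll^V)^{s/2}u\mapsto(\Ll^W)^{s/2}u$ is an isomorphism between dense subspaces of $H^p(\Ll^V)$ and $H^p(\Ll^W)$. It extends to the completions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Recall the classical equivalence $\|u\|_{\dot H^{1,p}}\simeq\|\nabla u\|_{H^p}$. Part a) is Theorem \ref{thmA} with $s=1$.

The first claim of b) follows from Theorems \ref{thmA} and \ref{thmB}. By H\"older's inequality, $\sigma(p)$ is a concave function of $1/p\in(0,1]$, and $\sigma(1)=2$. So if $\sigma(p_0)=1$, then $\sigma(p)>1$ for $1\leq p<p_0$. This gives the second claim.

By a), the equivalence in c) holds if and only if $\|u/\rho\|_1\leq C\|\nabla u\|_{H^1}$. A standard bump function equal to $1$ on $Q$ has $\|\nabla u\|_{H^1}\leq C\ell_Q^{d-1}$, which proves necessity. Conversely, if $\int_Q\rho^{-1}\leq C\ell_Q^{d-1}$ for all cubes, then $\|u/\rho\|_1\leq C\|\nabla u\|_1$ on $W^{1,1}(\Rd)$, by the trace inequality of Maz'ya and Meyers--Ziemer \cite[Section 1.4]{Ma}.
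\end{proof}

\section{Example \ref{exD}}\label{sec7}

a) Write $x'=(x_1,x_2)$ and put
$$h(x)=1+\log(1+|x'|^2),\qquad U=\frac{\Delta h}h=\frac4{(1+|x'|^2)^2\,h}.$$
Since $\nabla h$ is bounded, It\^o's formula and the Feynman--Kac formula give $\Kk_th=h$. For $|x'|\leq1$, the Cauchy--Schwarz inequality yields
$$1\leq h(x)\leq\w_t(x)^{1/2}\big(\Pp_th^2(x)\big)^{1/2}\leq C\w_t(x)^{1/2}\log(2+t).$$
On the same set $k_1\geq c>0$, because $k_1$ is positive, continuous, and depends only on $x'$. Let $Q$ be the cube of side $r\geq2$ centered at the origin. Take $t=r^2$ and $\delta=r^{-2}$. The set $\{|x'|\leq1\}$ occupies a proportion $\pi r^{-2}$ of $Q$, so the left side of \eqref{T} is at least $c\,\delta^{1/p}\log^{-2}(1/\delta)$. Thus $\sigma(p)\leq2/p$, and equality follows from Theorem \ref{thmA}.

\medskip
b) Let $U\equiv1$ and $0\leq u\in C_c^\infty(\Rd)$, $u\neq0$. The function
$$\sup_{t>0}|\Ll^{s/2}\Kk_tu|=\sup_{t>0}e^{-t}\,|\Pp_t(I-\Delta)^{s/2}u|$$
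is bounded and rapidly decreasing, so $\|u\|_{\Hs(\Ll)}<\infty$. On the other hand, $|(-\Delta)^{s/2}u(x)|\simeq|x|^{-d-s}$ for large $x$. Hence $\|u\|_{\Hs}=\infty$ when $p(d+s)\leq d$.

\medskip
c) Let $U_n(x)=n$ if $x_1\in[0,1/n]+\ZZ$, and $U_n(x)=0$ otherwise. Every segment of length $2$ parallel to the first axis carries $U_n$-mass $2$. On such a segment the oscillation of $v$ is at most $\sqrt2\,\|\partial_1v\|_{L^2}$. It follows that $\mu(Q(x,1))\geq c>0$, uniformly in $x$ and $n$. So $\rho_\e\leq1$ for $\e\leq c$, and Corollary \ref{cor}a gives $\|u\|_p\leq C\|(\Ll^{U_n})^{1/2}u\|_p$, uniformly in $n$.

For $u\in C_c^\infty(\Rd)$ and $p<2$ we have $\|U_n^{1/2}u\|_p\to0$. A uniform constant in \eqref{ABA} would therefore give $\|u\|_p\leq C\|\nabla u\|_p$, which is impossible by scaling. \qed

\begin{thebibliography}{99}

\bibitem{AB} P. Auscher and B. Ben Ali, \emph{Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials}, Ann. Inst. Fourier \textbf{57} (2007), 1975--2013.

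\bibitem{BBD} H.-Q. Bui, T. A. Bui, and X. T. Duong, \emph{Weighted Besov and Triebel--Lizorkin spaces associated with operators and applications}, Forum Math. Sigma \textbf{8} (2020), e11; arXiv:1809.02795.

\bibitem{BM} T. A. Bui and K. Merz, \emph{Equivalence of Sobolev norms in Lebesgue spaces for Hardy operators in a half-space}, arXiv:2309.02928.

\bibitem{CYZ} J. Cao, D. Yang, and Q. Zhang, \emph{Equivalent characterizations and applications of fractional Sobolev spaces with partially vanishing traces on $(\epsilon,\delta,D)$-domains supporting $D$-adapted fractional Hardy inequalities}, arXiv:2507.08295.

\bibitem{CFXYYZ} Y. Chen, R. L. Frank, J. Xiao, D. Yang, W. Yuan, and Y. Zhang, \emph{Sharp fractional capacitary-distance Hardy inequalities}, arXiv:2611.22706.

\bibitem{CXYYZ} Y. Chen, J. Xiao, D. Yang, W. Yuan, and Y. Zhang, \emph{Capacitary trapping and Brownian escape: a sharp Hardy principle for absorbing media}, arXiv:2608.26663.

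\bibitem{DM} A. Dumont and A. J. Morris, \emph{Boundary value problems and Hardy spaces for singular Schr\"odinger equations with block structure}, arXiv:2411.17563.

\bibitem{DOS} X. T. Duong, E. M. Ouhabaz, and A. Sikora, \emph{Plancherel-type estimates and sharp spectral multipliers}, J. Funct. Anal. \textbf{196} (2002), 443--485.

\bibitem{DZ1} J. Dziuba\'nski and J. Zienkiewicz, \emph{Hardy spaces $H^1$ for Schr\"odinger operators with certain potentials}, Studia Math. \textbf{164} (2004), 39--53.

\bibitem{DZ2} J. Dziuba\'nski and J. Zienkiewicz, \emph{On isomorphisms of Hardy spaces associated with Schr\"odinger operators}, J. Fourier Anal. Appl. \textbf{19} (2013), 447--456.

\bibitem{DZ3} J. Dziuba\'nski and J. Zienkiewicz, \emph{A characterization of Hardy spaces associated with certain Schr\"odinger operators}, Potential Anal. \textbf{41} (2014), 917--930.

\bibitem{FM} R. L. Frank and K. Merz, \emph{On Sobolev norms involving Hardy operators in a half-space}, arXiv:2303.05348.

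\bibitem{FJ} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990), 34--170.

\bibitem{Ha} T. Hara, \emph{Capacitary Hardy inequalities, Dirichlet boundary conditions, and the limit as $p\downarrow1$}, arXiv:2611.20397.

\bibitem{HLMMY} S. Hofmann, G. Lu, D. Mitrea, M. Mitrea, and L. Yan, \emph{Hardy spaces associated to non-negative self-adjoint operators satisfying Davies--Gaffney estimates}, Mem. Amer. Math. Soc. \textbf{214} (2011), no. 1007.

\bibitem{JK} D. Jerison and C. E. Kenig, \emph{The inhomogeneous Dirichlet problem in Lipschitz domains}, J. Funct. Anal. \textbf{130} (1995), 161--219.

\bibitem{JY} R. Jiang and D. Yang, \emph{Orlicz--Hardy spaces associated with operators satisfying Davies--Gaffney estimates}, Commun. Contemp. Math. \textbf{13} (2011), 331--373.

\bibitem{KMVZZ} R. Killip, C. Miao, M. Visan, J. Zhang, and J. Zheng, \emph{Sobolev spaces adapted to the Schr\"odinger operator with inverse-square potential}, Math. Z. \textbf{288} (2018), 1273--1298.

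\bibitem{KVZ} R. Killip, M. Visan, and X. Zhang, \emph{Riesz transforms outside a convex obstacle}, Int. Math. Res. Not. (2016), 5875--5921.

\bibitem{Ma} V. Maz'ya, \emph{Sobolev spaces with applications to elliptic partial differential equations}, 2nd ed., Springer, 2011.

\bibitem{Pr} M. Preisner, \emph{Atomic decompositions for Hardy spaces related to Schr\"odinger operators}, arXiv:1409.4612.

\bibitem{Sh} Z. Shen, \emph{$L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier \textbf{45} (1995), 513--546.

\bibitem{SY} L. Song and L. Yan, \emph{Maximal function characterizations for Hardy spaces associated with nonnegative self-adjoint operators on spaces of homogeneous type}, J. Evol. Equ. \textbf{18} (2018), 221--243.

\bibitem{SV} R. Song and Z. Vondra\v cek, \emph{Potential theory of subordinate killed Brownian motion in a domain}, Probab. Theory Related Fields \textbf{125} (2003), 578--592.

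\end{thebibliography}
\end{document}
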